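# When do cofinite modules form an abelian category?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartshorne asked when the modules cofinite with respect to an ideal $I$ of a Noetherian ring $R$ form an abelian category. We give a numerical condition on the primes of the $I$-adic completion which is always sufficient, and which is also necessary if $R$ is excellent or a quotient of a Cohen–Macaulay ring. In particular, the category is abelian whenever $\dim R\le 3$. For power series rings over an algebraically closed field we determine explicitly all ideals for which it is abelian.

## 1. Introduction

Let $I$ be a proper ideal of a commutative Noetherian ring $R$. A module $M$ is *cofinite* if $\operatorname{Supp}M\subseteq V(I)$ and every $\operatorname{Ext}^i_R(R/I,M)$ is finitely generated. Let $\mathscr C(R,I)$ be the category of these modules. Hartshorne [H] asked:

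1. Is $H^i_I(N)$ cofinite for all $i$ and all finitely generated $N$? If so, we write $I\in\mathscr I(R)$.
2. Is $\mathscr C(R,I)$ *abelian*, that is, closed under kernels and cokernels?

He showed that both answers can be negative for a four-dimensional regular ring.

### Previous results

The category is known to be abelian if $\dim R\le2$ [M1], if $\dim R/I\le 1$ [M2, BNS], or if the cohomological dimension $\operatorname{cd}(I,R)$ is at most $1$ [DFT]. Bahmanpour [B1] proved that it is abelian if each minimal prime $\mathfrak p$ of $R$ satisfies $\operatorname{cd}(I,R/\mathfrak p)\le1$ or $\dim R/(I+\mathfrak p)\le1$. In [B2] he weakened the first alternative to the condition that $H^i_I(R/\mathfrak p)$ be Artinian for $i\geq2$.

All these conditions imply $I\in\mathscr I(R)$ [B1, Theorem 3.8]. Bahmanpour characterized $\mathscr I(R)$ for complete local rings in [B3]. In [B4] he treated all local rings, gave a general criterion in terms of the modules $H^i_I(R)$, and showed for semilocal $R$ that $I\in\mathscr I(R)$ implies that $\mathscr C(R,I)$ is abelian. Question E of [B1] asks whether these two properties are always equivalent.

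### New results

Let $A$ be the $I$-adic completion of $R$. For $P\in\operatorname{Spec}A$ put
$$h(P)=\operatorname{ht}I(A/P),\qquad c(P)=\operatorname{cd}(I,A/P),\qquad d(P)=\dim A/(IA+P).$$
Call $P$ **balanced** if $h(P)=c(P)$. Call it **wild** if $c(P)\ge2$ and $d(P)\ge2$, and **tame** otherwise.

**Theorem A.** *Consider the following conditions.*

* (a) *$\mathscr C(R,I)$ is abelian.*
* (b) *$M/fM$ is cofinite for every cofinite $M$ and every $f\in I$.*
* (c) *For every cofinite $M$, all primes containing $\operatorname{Ann}_AM$ are tame.*
* (d) *No prime of $A$ is both balanced and wild.*

*For every Noetherian ring, (a), (b) and (c) are equivalent and follow from (d). If $R$ is excellent or a homomorphic image of a Cohen–Macaulay ring, all four are equivalent.*

We do not know whether (a) implies (d) without the last hypothesis.

**Corollary.** *The category $\mathscr C(R,I)$ is abelian in each of the following cases:*

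1. *$R$ is any Noetherian ring of dimension at most $3$, and $I$ is arbitrary.*
2. *$R$ is any Noetherian local ring, and $I$ is contained in a proper principal ideal.*

The bound $3$ is sharp by Hartshorne's example.

**Theorem B.** *Let $R=k[[x_1,\dots,x_n]]$ with $k$ algebraically closed. Then $\mathscr C(R,I)$ is abelian if and only if at least one of the following holds:*

* (i) *$\operatorname{ht}I\le1$;*
* (ii) *$\dim R/I\le1$;*
* (iii) *two minimal primes of $I$, each of height at most $3$, lie in different connected components of the punctured spectrum of $R/I$.*

*For $n\ge7$, case (iii) cannot occur.*

For $n=6$, the ideal $(x_1,x_2,x_3)\cap(x_4,x_5,x_6)$ satisfies (iii) and neither (i) nor (ii).

Our method also gives a version of the local characterizations in [B3, B4] that holds over every Noetherian ring.

**Theorem C.** *For any Noetherian $R$ the following are equivalent, and they imply that $\mathscr C(R,I)$ is abelian:*

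* (a) *$I\in\mathscr I(R)$;*
* (b) *$H^i_I(R/fR)$ is cofinite for all $i$ and all $f\in I$;*
* (c) *no prime of $A$ is wild.*

Thus the earlier sufficient conditions exclude all wild primes, whereas only the balanced ones matter. For example, let $R=k[[x,y,z]]$ and $I=(xy,xz)$. The category is abelian by the Corollary. The zero ideal is wild, so $I\notin\mathscr I(R)$. This answers Question E of [B1] negatively.

## 2. Preliminaries

An $I$-torsion $R$-module $M$ is canonically an $A$-module, and $\operatorname{Ext}^i_R(R/I,M)=\operatorname{Ext}^i_A(A/IA,M)$. Hence $\mathscr C(R,I)=\mathscr C(A,IA)$. If two terms of a short exact sequence are cofinite, so is the third.

We use the standard results on local cohomology in [BS]. For finitely generated $N$, the number $\operatorname{cd}(I,N)$ depends only on $\operatorname{Supp}N$ and is monotone in it [DNT, Theorem 2.2]. In particular, a prime contained in a wild prime is wild. For every minimal prime $\mathfrak p$ of $IA+P$, Grothendieck's nonvanishing theorem gives
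$$h(P)\le\operatorname{ht}(\mathfrak p/P)\le c(P).$$

Let $(S,\mathfrak n)$ be local. If $J+\mathfrak b$ is $\mathfrak n$-primary, then
$$\dim S/\mathfrak b=\operatorname{cd}(J,S/\mathfrak b)\le\operatorname{cd}(J,S).\tag{1}$$
Taking $\mathfrak b$ to be generated by a system of parameters of $S/J$ gives
$$\dim S\le\operatorname{cd}(J,S)+\dim S/J.\tag{2}$$

Let $D^b_f(A)$ be the derived category of complexes with bounded, finitely generated cohomology. Call a complex $X$ *cofinite* if its cohomology is bounded and $I$-torsion and all $\operatorname{Ext}^i_A(A/IA,X)$ are finitely generated. We use two known results.

**(PSY)** The functor $\mathbf R\Gamma_I$ is an $A$-linear equivalence from $D^b_f(A)$ onto the category of cofinite complexes [PSY, Theorem 0.4 and the discussion preceding it].

**(BNS)** An $I$-torsion module $M$ with $\dim\operatorname{Supp}M\le1$ is cofinite if $\operatorname{Hom}_A(A/IA,M)$ and $\operatorname{Ext}^1_A(A/IA,M)$ are finitely generated [BNS, Proposition 2.6].

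An element of $A$ acts nilpotently on the cohomology of a bounded complex if and only if it acts nilpotently on the complex in the derived category. So (PSY) gives, for $F\in D^b_f(A)$,
$$\operatorname{Supp}F=\bigcup_iV\bigl(\operatorname{Ann}_AH^i_I(F)\bigr).\tag{3}$$

The next lemma is a form of a result of Dibaei and Yassemi [DY]. We include a proof.

**Lemma 1.** *Let $J$ be an ideal of a Noetherian ring $B$, let $F\in D^b_f(B)$, and let $m\in\mathbb Z$. Then $H^j_J(F)=0$ for all $j>m$ if and only if $\operatorname{cd}(J,H^i(F))\le m-i$ for all $i$.*

*Proof.* The spectral sequence $H^p_J(H^q(F))\Rightarrow H^{p+q}_J(F)$ proves "if".

For the converse, put $s(Q)=\max\{i:H^i(F)_Q\neq0\}$ for $Q\in\operatorname{Supp}F$. Suppose that the maximum $n$ of $s(Q)+\operatorname{cd}(J,B/Q)$ exceeds $m$. Choose $Q$ maximal among the primes attaining it, and put $s=s(Q)$ and $t=\operatorname{cd}(J,B/Q)$. For $Q'\supsetneq Q$ we have $s(Q')\ge s$, and hence $\operatorname{cd}(J,B/Q')<t$.

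Let $G=F\otimes^{\mathbf L}_BB/Q$ and $N=H^s(G)$. By Nakayama's lemma $\operatorname{Supp}N=V(Q)$, so $H^t_J(N)\ne0$. Since $\mathbf R\Gamma_JG\simeq\mathbf R\Gamma_JF\otimes^{\mathbf L}_BB/Q$, we have $H^n_J(G)=0$. The truncation triangle therefore gives a surjection
$$H^{n-1}_J(\tau_{>s}G)\longrightarrow H^n_J(\tau_{\le s}G)=H^t_J(N).$$
The complex $\tau_{>s}G$ lies in $D^b_f(B)$ and vanishes at $Q$. Hence some $a\notin Q$ annihilates $H^t_J(N)$. But $H^t_J$ is right exact on $B/Q$-modules, so
$$H^t_J(N)=H^t_J(N)/aH^t_J(N)=H^t_J(N/aN)=0,$$
a contradiction. ∎

## 3. Annihilators of cofinite modules

The following restriction on a single cofinite module is the main reason that abelianness is weaker than the condition $I\in\mathscr I(R)$.

**Proposition 2.** *If $M$ is cofinite, every minimal prime of $\operatorname{Ann}_AM$ is balanced. Consequently, if $F\in D^b_f(A)$ and all $H^i_I(F)$ are cofinite, every minimal element of $\operatorname{Supp}F$ is balanced.*

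*Proof.* The second assertion follows from the first and (3).

Write $M\simeq\mathbf R\Gamma_IF$ with $F\in D^b_f(A)$. Let $P$ be minimal in $V(\operatorname{Ann}_AM)=\operatorname{Supp}F$, and let $i$ be least with $H^i(F)_P\ne0$. Lemma 1 gives $c(P)\le -i$.

The module $H^i(F)_P$ has finite length, so $\operatorname{Ext}^i_{A_P}(k(P),F_P)\ne0$. We propagate this nonvanishing by Bass's argument. Suppose that $Q\subset Q'$ are adjacent primes and that $\operatorname{Ext}^j_{A_Q}(k(Q),F_Q)\ne0$. Localize at $Q'$ and take $x\in Q'\setminus Q$. Multiplication by $x$ is not surjective on the nonzero finitely generated module $\operatorname{Ext}^j(A/Q,F)$. Thus $\operatorname{Ext}^{j+1}(A/(Q,x),F)\ne0$. As $A/(Q,x)$ now has finite length, $\operatorname{Ext}^{j+1}(k(Q'),F_{Q'})\ne0$.

Choose $\mathfrak p\supseteq IA+P$ with $\operatorname{ht}(\mathfrak p/P)=h(P)$, and apply this along a saturated chain of that length. Since $\mathfrak p\supseteq IA$, we obtain
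$$0\ne\operatorname{Ext}^{i+h(P)}_{A_\mathfrak p}(k(\mathfrak p),F_\mathfrak p)\cong\operatorname{Ext}^{i+h(P)}_{A_\mathfrak p}(k(\mathfrak p),M_\mathfrak p).$$
As $M$ is a module, $i+h(P)\geq 0$. Therefore $h(P)\ge-i\ge c(P)\ge h(P)$. ∎

**Proposition 3.** *If $F\in D^b_f(A)$ and every prime in $\operatorname{Supp}F$ is tame, then all $H^i_I(F)$ are cofinite.*

*Proof.* Write $\operatorname{Supp}F=Z_1\cup Z_2$, where $Z_1$ is the union of the components $V(P)$ with $d(P)\le1$, and $Z_2$ is the union of those with $c(P)\le1$.

Represent $F$ by a bounded complex of finitely generated modules supported in $Z_1\cup Z_2$. To do so, truncate a minimal injective resolution and take a finitely generated quasi-isomorphic subcomplex. Let $F_2=\Gamma_{Z_2}(F)$, taken termwise, and let $F_1=F/F_2$. Then $F_j$ is supported in $Z_j$. Put $X_j=\mathbf R\Gamma_IF_j$.

The cohomology of $X_1$ has support of dimension at most one. For the lowest nonzero cohomology module $H$ of a cofinite complex, $\operatorname{Hom}(A/IA,H)$ and $\operatorname{Ext}^1(A/IA,H)$ are finitely generated. By (BNS) and successive truncation, all $H^i(X_1)$ are cofinite.

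Let $N=H^q(F_2)$, so that $\operatorname{cd}(I,N)\le1$. The module $H^0_I(N)$ is finitely generated, and $H^1_I(N)[-1]$ is the cone of $H^0_I(N)\to\mathbf R\Gamma_IN$. So both modules are cofinite. The spectral sequence converging to $H^*(X_2)$ has only these two columns, so all $H^i(X_2)$ are cofinite.

Finally let $\delta:H^i(X_1)\to H^{i+1}(X_2)$ be a connecting map, with kernel $K$. Then $\operatorname{Hom}(A/IA,K)$ is finitely generated. So is the middle term of the exact sequence
$$\operatorname{Hom}(A/IA,\operatorname{im}\delta)\to\operatorname{Ext}^1(A/IA,K)\to\operatorname{Ext}^1(A/IA,H^i(X_1)).$$
By (BNS), $K$ is cofinite, and hence so are $\operatorname{im}\delta$ and $\operatorname{coker}\delta$. Each $H^i_I(F)$ is an extension of such a kernel by such a cokernel. ∎

## 4. Hypersurfaces in a balanced wild component

We use a variant of Hartshorne's hypersurface $ux+vy$, which also underlies [B3].

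**Lemma 4.** *Let $S$ be local of dimension $m$, and let $u,v$ be part of a system of parameters. If $ux+vy=0$, then $\dim S/(u,v,x,y)=m-2$.*

*Proof.* Only the inequality $\ge$ needs proof. After completing and factoring out a prime of dimension $m$, we may assume that $S$ is a complete domain. Choose $\mathfrak r$ minimal over $(u,v)$ with $\dim S/\mathfrak r=m-2$. Then $\operatorname{ht}\mathfrak r=2$, so $u,v$ is a system of parameters of $S_\mathfrak r$. Parameters are analytically independent, so $x,y\in\mathfrak r$. ∎

**Proposition 5.** *Let $Z\subseteq\operatorname{Spec}A$ be closed, and suppose that a minimal element $P$ of $Z$ is balanced and wild. Then there is $f\in I\subseteq R$ such that some minimal element of $Z\cap V(f)$ is not balanced.*

*Proof.* Put $c=c(P)\ge2$. Localize $A/P$ at a prime containing $I$ to obtain a local domain $S$ with $\dim S/IS=2$. We identify primes of $S$ with primes of $A$. Choose a minimal prime $\mathfrak p$ of $IS$ with $\dim S/\mathfrak p=2$. Since $P$ is balanced, $\dim S_\mathfrak p=c$. Together with (2), this gives $\dim S=c+2$.

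As $R\to A/IA$ is surjective, we can choose $u,v\in R$ forming a system of parameters of $S/IS$. Then $u,v\notin\mathfrak p$, and (1) gives $\dim S/(u,v)=c$. The ideal $I$ generates an ideal of definition of $S/(u,v)$. By prime avoidance there are $x,y\in I$ with
$$\dim S/(u,v,x,y)=c-2.\tag{4}$$

For $j\ge1$ put $f_j=ux+v^jy\in I$. By Lemma 4 and (4), $f_j\ne0$ in $S$. Choose a prime $Q_j\subseteq\mathfrak p$ of $S$, minimal over $f_j$, with $\operatorname{ht}(\mathfrak p/Q_j)=c-1$. Then $h(Q_j)\le c-1$ and $\dim S/Q_j=c+1$.

*The prime $Q_j$ is not balanced.* Otherwise $c(Q_j)\le c-1$, and (1) gives $\dim S/(Q_j,u,v)\le c-1$. Thus $u,v^j$ is part of a system of parameters of $S/Q_j$. Lemma 4 then gives $\dim S/(Q_j,u,v,x,y)=c-1$, contradicting (4).

*The primes $Q_j$ are distinct.* Suppose that $Q_i=Q_j=Q$ with $i<j$. Then $v^iy(1-v^{j-i})\in Q$. Since $u,v\notin Q$, we get $y\in Q$ and then $x\in Q$. Now (4) gives $\dim S/Q\le c$, a contradiction.

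If $Q_j$ contains a minimal element $P'\ne P$ of $Z$, then it is minimal over $P+P'$, because $\operatorname{ht}(Q_j/P)=1$. This happens for only finitely many $j$. For any other $j$, the prime $Q_j$ is minimal in $Z\cap V(f_j)$. ∎

## 5. Proofs of Theorems A and C

### Proof of Theorem A

The implication (a)⇒(b) is clear.

**(b)⇒(c).** Let $M\simeq\mathbf R\Gamma_IF$ be cofinite, with $F\in D^b_f(A)$. Suppose that $Z=V(\operatorname{Ann}_AM)=\operatorname{Supp}F$ contains a wild prime. Then some minimal element of $Z$ is wild, and it is balanced by Proposition 2.

Take $f$ as in Proposition 5, and let $F'$ be the cone of $f:F\to F$. Its support is $Z\cap V(f)$, and its local cohomology modules are $(0:_Mf)$ and $M/fM$. By (b), $M/fM$ is cofinite, hence so are $fM$ and $(0:_Mf)$. This contradicts Proposition 2 for $F'$.

**(c)⇒(a).** The cone of a map $M\to N$ of cofinite modules is a cofinite complex, say $\mathbf R\Gamma_IF$. By (3),
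$$\operatorname{Supp}F\subseteq V(\operatorname{Ann}_AM)\cup V(\operatorname{Ann}_AN).$$
Proposition 3 shows that the kernel and cokernel are cofinite.

**(d)⇒(c).** The minimal primes of $\operatorname{Ann}_AM$ are balanced, hence tame. Every prime containing a tame prime is tame.

**(c)⇒(d), under the additional hypothesis.** If $R$ is excellent, so is $A$ [KS]. If $R$ is a quotient of a Cohen–Macaulay ring $T$, then $A$ is a quotient of a power series ring over $T$, which is again Cohen–Macaulay. In either case every domain $B=A/P$ has the following properties:

* it is universally catenary;
* all its localizations have Cohen–Macaulay formal fibres;
* every finitely generated $B$-algebra has open Cohen–Macaulay locus.

Kawasaki [K, Theorem 1.1] proved that the Cousin complex of a domain with these properties has finitely generated cohomology.

Suppose that (d) fails. Choose $P$ maximal among the balanced wild primes, and put $B=A/P$ and $c=c(P)$. We construct a cofinite module $M$ with $V(\operatorname{Ann}_AM)=V(P)$, contradicting (c).

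First we show that $d(P)=2$. Otherwise there is a chain $\mathfrak p_0\subsetneq\mathfrak p_1\subsetneq\mathfrak p_2\subsetneq\mathfrak p_3$ in $V(IB)$. Choose $u\in\mathfrak p_1$ outside all minimal primes of $IB$, and a prime $Q\subseteq\mathfrak p_1$ of $B$ minimal over $u$. Every prime $\mathfrak q\supseteq IB+Q$ has height at least $c+1$ in $B$, so $\operatorname{ht}(\mathfrak q/Q)\ge c$ by catenarity. Hence $c\le h(Q)\le c(Q)\le c$, and also $d(Q)\ge2$. This contradicts the maximality of $P$.

All maximal ideals of $B$ contain $IB$, so (2) now gives $\dim B\le c+2$.

Let $C=(C^0\to C^1\to\cdots)$ be the Cousin complex of $B$, without its augmentation. Then $C\in D^b_f(B)$ and $\operatorname{Supp}C=\operatorname{Spec}B$. We use two basic properties of $C$ [S, §2]:

* $C^i$ is a direct sum, over the primes $\mathfrak q$ of height $i$, of $\mathfrak q$-torsion $B_\mathfrak q$-modules.
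* For $i>0$, the module $H^i(C)$ is supported on primes of height at least $i+2$.

By the first property, each $C^i$ is $\Gamma_I$-acyclic, and $\Gamma_I(C^i)=0$ for $i<\operatorname{ht}IB=c$. Hence $H^j_I(C)=0$ for $j<c$.

By the second property, for $i>0$ we have
$$\operatorname{cd}(I,H^i(C))\le\dim H^i(C)\le(c+2)-(i+2)=c-i.$$
Also $\operatorname{cd}(I,H^0(C))\le c$. By Lemma 1, $H^j_I(C)=0$ for $j>c$.

Thus $M=H^c_I(C)\simeq\mathbf R\Gamma_I(C)[c]$ is a cofinite module, and $V(\operatorname{Ann}_AM)=V(P)$ by (3). ∎

### Proof of the Corollary

A balanced wild prime $P$ would give $\dim R\ge\dim A\ge h(P)+d(P)\ge4$. This settles the first case. In the second case $A$ is local, and Krull's principal ideal theorem gives $h(P)\le1$ for every $P$. So (d) holds in both cases. ∎

### Proof of Theorem C

The implication (a)⇒(b) is clear. Proposition 3, applied to $N\otimes_RA$, gives (c)⇒(a).

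Assume (b). Since $H^i_I(R/fR)=H^i_I(A/fA)$, Proposition 2 shows that all minimal primes of $fA$ are balanced, for every $f\in I$, including $f=0$. If $A$ had a wild prime, it would therefore have a balanced wild minimal prime. This contradicts Proposition 5 with $Z=\operatorname{Spec}A$. Hence (c) holds.

Finally, (c) implies abelianness by Theorem A. ∎

**Example.** The passage to the completion in Theorem C is necessary. Let $\operatorname{char}k\ne2$, let $R$ be the localization of $k[x,y,z,w]/(y^2-x^2(1+x))$ at the origin, and let
$$I=(x-z(z+2),\ y-(z+1)x).$$
The normalization $R'$ is the semilocalization of $k[s,z,w]$ at $(s\pm1,z,w)$, where $x=s^2-1$ and $y=sx$. We have $IR'=(s-1-z)\cdot(s+1,z)$, and the two factors are comaximal. So the finite extension $R'\otimes_RA$ of $A$ is a product of two rings. In one of them $I$ is principal, and in the other it has dimension one. Hence all primes of $A$ are tame, and $I\in\mathscr I(R)$.

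However, $R$ is a domain with $\dim R/I=2$. Moreover $H^2_I(R)$ is not Artinian, because $H^2_I(R)\otimes_RR'=H^2_I(R')$ has one-dimensional support. This answers Question C of [B1] negatively.

## 6. Power series rings

For a closed subset $V$ of the spectrum of a local ring, let $V^\circ$ denote $V$ minus the closed point. We use three classical theorems.

**Grothendieck's connectedness theorem** [BS, Chapter 19]. If $E$ is a complete local domain of dimension $m\ge3$ and $g$ is a nonunit, then $V(g)$ remains connected after removal of any closed subset of dimension less than $m-2$.

**The Flenner–Trivedi Bertini theorem** (see [OS, Theorem 1.1]). Let $\mathfrak s$ be a proper ideal of a Noetherian local ring. There is $g\in\mathfrak s$ with $g\notin\mathfrak q^{(2)}$ for every prime $\mathfrak q\not\supseteq\mathfrak s$. It can be chosen outside any finitely many given primes that do not contain $\mathfrak s$.

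**The second vanishing theorem** (Ogus, Peskine–Szpiro; see [HL, Theorem 2.9]). Let $R=k[[x_1,\dots,x_n]]$ with $k$ algebraically closed. If $\dim R/J\ge2$ and $V(J)^\circ$ is connected, then $\operatorname{cd}(J,R)\le n-2$.

### Two lemmas

The first lemma uses the classical relation between cohomological dimension and formal functions, which goes back to Hartshorne and Ogus.

**Lemma 6.** *Let $(B,\mathfrak n)$ be a complete local domain of dimension $N$, and let $\mathfrak a\subseteq\mathfrak n$.*

1. *If $V(\mathfrak a)^\circ$ is disconnected, then $\operatorname{cd}(\mathfrak a,B)\ge N-1$.*
2. *Suppose that $B$ is normal, that $V(\mathfrak a)^\circ$ is connected, and that $\operatorname{cd}(\mathfrak b,B)\le N-2$ for some proper ideal $\mathfrak b\supseteq\mathfrak a$. Then $\operatorname{cd}(\mathfrak a,B)\le N-2$.*

*Proof.* (1) Write $\sqrt{\mathfrak a}=\mathfrak a_1\cap\mathfrak a_2$, where $\mathfrak a_1+\mathfrak a_2$ is $\mathfrak n$-primary and neither $\mathfrak a_i$ is. By the Lichtenbaum–Hartshorne theorem, $H^N_{\mathfrak a_i}(B)=0$. The Mayer–Vietoris sequence shows that $H^{N-1}_\mathfrak a(B)$ surjects onto $H^N_\mathfrak n(B)\ne0$.

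(2) Let $U=\operatorname{Spec}B\setminus\{\mathfrak n\}$. For a proper ideal $\mathfrak c$ put
$$O(\mathfrak c)=\varprojlim_m\Gamma(U,\widetilde{B/\mathfrak c^m}).$$
We claim that $\operatorname{cd}(\mathfrak c,B)\le N-2$ if and only if $B\to O(\mathfrak c)$ is bijective.

Let $D$ be a dualizing complex of injective modules in degrees $0,\dots,N$. Then $H^0(D)$ has full support. Since $B$ satisfies $(S_2)$, we have $\dim H^i(D)\le N-i-2$ for $i>0$. By Lemma 1, $\operatorname{cd}(\mathfrak c,B)\le N-2$ if and only if $H^{N-j}_\mathfrak c(D)=0$ for $j=0,1$.

By local duality, the Matlis dual of $H^{N-j}_\mathfrak c(D)=\varinjlim\operatorname{Ext}^{N-j}_B(B/\mathfrak c^m,D)$ is $\varprojlim H^j_\mathfrak n(B/\mathfrak c^m)$. The claim now follows from the exact sequence
$$0\to\varprojlim H^0_\mathfrak n(B/\mathfrak c^m)\to B\to O(\mathfrak c)\to\varprojlim H^1_\mathfrak n(B/\mathfrak c^m)\to0.$$
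Exactness survives the limit because the modules $H^0_\mathfrak n(B/\mathfrak c^m)$ have finite length and the images of the $B/\mathfrak c^m$ form a surjective system.

By the claim, the composite $B\to O(\mathfrak a)\to O(\mathfrak b)$ is bijective. It remains to show that the second map is injective.

Let $\sigma\in O(\mathfrak a)$ and $\mathfrak q\in V(\mathfrak a)^\circ$. The germs of $\sigma$ at $\mathfrak q$ define an element of the $\mathfrak a$-adic completion $E$ of $B_\mathfrak q$. The ring $E$ embeds in the maximal-adic completion $\widehat{B_\mathfrak q}$. Let $\sigma_\mathfrak q$ be the image of this element there. Then $\sigma=0$ if all $\sigma_\mathfrak q$ vanish.

As $B$ is excellent and normal, $\widehat{B_\mathfrak q}$ is a domain, and hence so is $E$. If $\mathfrak a\subseteq\mathfrak q'\subseteq\mathfrak q$, then $E$ therefore also embeds in the completion of $E_{\mathfrak q'E}$, which is $\widehat{B_{\mathfrak q'}}$. Thus $\sigma_\mathfrak q=0$ if and only if $\sigma_{\mathfrak q'}=0$.

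If $\sigma$ maps to zero in $O(\mathfrak b)$, then $\sigma_\mathfrak q=0$ on $V(\mathfrak b)^\circ$, which is nonempty because $\operatorname{cd}(\mathfrak b,B)<N$. By connectedness all $\sigma_\mathfrak q$ vanish. ∎

**Lemma 7.** *Let $B$ be a complete normal local domain of dimension at least $3$, and let $g$ be a nonzero nonunit. Suppose that $B_\mathfrak q$ is regular and $g\notin\mathfrak q^{(2)}$ for every height two prime $\mathfrak q\ni g$. Then $\sqrt{gB}$ is prime, and the normalization $B'$ of $B/\sqrt{gB}$ induces a homeomorphism $\operatorname{Spec}B'\to V(g)$.*

*Proof.* The ring $B/gB$ satisfies $(R_1)$. Let $\mathfrak q$ be any prime containing $g$, and put $E=\widehat{B_\mathfrak q}$. By excellence, $E$ is a domain and $E/gE$ satisfies $(R_1)$. If $\dim E\le2$, then $E/gE$ is regular. Otherwise its regular locus is dense, and is connected by the connectedness theorem. In both cases $E/gE$ has a unique minimal prime.

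Taking $\mathfrak q$ maximal shows that $\sqrt{gB}$ is prime. Letting $\mathfrak q$ vary shows that every localization of $B/\sqrt{gB}$ is unibranch. So the finite map $\operatorname{Spec}B'\to V(g)$ is bijective, hence a homeomorphism. ∎

### Proof of Theorem B: sufficiency

Here $A=R$. If (i) holds, then $I$ lies in a proper principal ideal, and the Corollary applies. If (ii) holds, no prime is wild.

Suppose that (iii) holds for the minimal primes $\mathfrak p_1,\mathfrak p_2$, and that $P$ is balanced and wild. Then $N=\dim R/P\ge c(P)+2\ge4$. Serre's dimension inequality gives
$$\dim R/(P+\mathfrak p_i)\ge N-3\ge1\qquad(i=1,2).$$
So $V(I+P)^\circ$ is disconnected. Lemma 6(1) gives $c(P)\ge N-1$, a contradiction. Thus the category is abelian by Theorem A.

Serre's inequality also gives $\operatorname{ht}(\mathfrak p_1+\mathfrak p_2)\le6$. Hence (iii) forces $n\le6$.

### Proof of Theorem B: necessity

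Assume that (i), (ii) and (iii) all fail. By Theorem A it suffices to find a balanced wild prime.

By a *model* we mean a complete normal local domain $B$ of dimension $N\ge4$ which is a module-finite $R$-algebra, together with a decomposition $V(IB)=V_0\cup V_1$ into closed sets such that:

* $\dim V_0\le N-2$ and $\dim V_1\le N-4$;
* $V_0^\circ$ is connected;
* $V_0\supseteq V(t_1,t_2)$ for some nonunits $t_1,t_2\in B$.

The map $R\to B$ need not be injective, and $V_1$ may be empty.

**Step 1. A model of dimension $4$ yields a balanced wild prime.**

In this case $V(IB)=V_0$ has dimension $2$. Lemma 6(2), with $\mathfrak b=\sqrt{(t_1,t_2)}$, gives $\operatorname{cd}(I,B)\le2$. Let $P=\ker(R\to B)$, so that $\operatorname{Supp}_RB=V(P)$. Then $\dim R/P=4$ and $d(P)=2$, whence $h(P)=2$. Also $c(P)=\operatorname{cd}(I,B)\le2$. Thus $P$ is balanced and wild.

**Step 2. A model of dimension $N\ge5$ yields one of dimension $N-1$.**

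We begin with a construction that will be used again in Step 3. It requires only a complete normal local domain $B$ of dimension at least $5$ and closed sets $V_0,V_1$, with $V_0^\circ$ connected and $\dim V_0\ge2$.

Discard the irreducible components of $V_1$ contained in $V_0$. By connectedness, all irreducible components of $V_0$ have dimension at least $2$. Choose a nonempty closed set $\Sigma\subseteq V_0$ of dimension at most $2$ which contains:

* every two-dimensional irreducible component of $V_0$;
* a one-dimensional closed subset of each positive-dimensional intersection of two irreducible components of $V_0$.

Let $\mathfrak s$ be the radical ideal of $\Sigma$. It has height at least $3$. We have
$$(V_0\cap V(g))^\circ\text{ is connected for every }g\in\mathfrak s.\tag{5}$$
Indeed, let $Y$ be an irreducible component of $V_0$. Then $(Y\cap V(g))^\circ$ is connected: either $Y\subseteq V(g)$, or $\dim Y\ge3$ and the connectedness theorem applies. By the choice of $\Sigma$, two of these sets meet whenever the corresponding sets $Y^\circ$ do.

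Let $\mathcal S$ be the set of height two primes at which $B$ is singular. It is finite, since $B$ is excellent and normal.

Now let $B$ be a model. By the Bertini theorem, choose $g\in\mathfrak s$ such that $g\notin\mathfrak q^{(2)}$ for every height two prime $\mathfrak q$, and such that $g$ lies in no member of $\mathcal S$. We also require that $g$ vanish on no component of $V_1$ and on no component of $V_0$ of dimension at least $3$. Then
$$\dim(V_0\cap V(g))\le\max(2,N-3)=N-3,\qquad\dim(V_1\cap V(g))\le N-5.$$
By (5) and Lemma 7, the normalization of $B/\sqrt{gB}$ is a model of dimension $N-1$.

**Step 3. A model exists.**

Put $h=\operatorname{ht}I\ge2$ and $d=n-h\ge2$. Choose coordinates $y_1,\dots,y_d,z_1,\dots,z_h$ such that $R/I$ is finite over $T=k[[y_1,\dots,y_d]]$. Choose a minimal prime $\mathfrak p$ of $I$ of height $h$, and let $(S,\mathfrak m_S)$ be the normalization of $R/\mathfrak p$. Put
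$$B_0=S\otimes_TR=S[[z_1,\dots,z_h]]=S[[t_1,\dots,t_h]],\qquad t_i=z_i-\bar z_i,$$
where $\bar z_i$ is the image of $z_i$ in $S$.

The ring $B_0$ is a complete normal local domain of dimension $n$, finite over $R$, and $B_0/IB_0$ is finite over $S$. The composite $R\to B_0/(t_1,\dots,t_h)=S$ is the natural map. Hence $W=V(t_1,\dots,t_h)$ is an irreducible component of $V(IB_0)$ of dimension $d$, lying over $V(\mathfrak p)$.

We record a consequence of the infinitude of $k$.

(†) *For closed $Y\subseteq\operatorname{Spec}B_0$ and $j\le h$, there are independent $k$-linear forms $\ell_1,\dots,\ell_j$ in the $t_i$ such that each component of $Y\cap V(\ell_1,\dots,\ell_j)$ not contained in $W$ has dimension at most $\dim Y-j$.*

To see this, choose the forms successively, each avoiding the generic points of those components of the previous intersection that are not contained in $W$.

*Case $h\ge4$.* Apply (†) to $V(IB_0)$ with $j=h-2$. After a linear change of variables, the forms are $t_3,\dots,t_h$. Put $B=B_0/(t_3,\dots,t_h)=S[[t_1,t_2]]$, which has dimension $d+2$. The components of $V(IB)$ other than $W$ have dimension at most $d-h+2\le d-2$. So $B$ is a model with $V_0=W$.

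In the remaining cases $h\le3$. Since (iii) fails, one connected component of $V(I)^\circ$ contains all minimal primes of height at most $3$, including $\mathfrak p$. Let $V(J)$ be its closure. The second vanishing theorem gives
$$\operatorname{cd}(J,B_0)\le\operatorname{cd}(J,R)\le n-2.$$
Put $V_0=V(JB_0)$. Then $V_0^\circ$ is connected by Lemma 6(1), $\dim V_0=d$, and $W\subseteq V_0$. Let $V_1$ be the preimage of the remaining irreducible components of $V(I)$. Then $\dim V_1\le n-4$.

*Case $h=2$.* The ring $B_0$ with this decomposition is a model.

*Case $h=3$.* Here $n=d+3\ge5$. Apply the construction at the start of Step 2 to $B_0,V_0,V_1$, obtaining $\Sigma$, $\mathfrak s$ and $\mathcal S$. By (†) we may assume that $\Sigma\cap V(t_1,t_2)\subseteq W$.

Since $B_0/\mathfrak s$ is finite over $S$, there are an integer $r\ge2$ invertible in $k$ and elements $q_1,q_2\in\mathfrak s$ with
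$$q_i\equiv t_i^{r-1}\pmod{\mathfrak m_SB_0}.$$
Since $t_3$ vanishes on $\Sigma\cap V(t_1,t_2)$, there are an integer $e\ge2$ invertible in $k$ and an element $\tau\in\mathfrak s$ with
$$\tau\equiv t_3^e\pmod{(t_1^{r+1},t_2^{r+1})}.$$

Put $\mathfrak c=(t_1^{r+1},t_2^{r+1},t_3^{e+1})$. The set $V(\mathfrak{sc})=\Sigma\cup W$ lies in $V_0$ and has codimension $3$. So it contains no member of $\mathcal S$ and no component of $V_1$. By the coset form of prime avoidance, there is $\varepsilon\in\mathfrak{sc}$ such that
$$g=t_1q_1+t_2q_2+\tau+\varepsilon\in\mathfrak s$$
lies in no member of $\mathcal S$ and vanishes on no component of $V_1$. Modulo $(t_1,t_2)$, the element $g$ is a unit times $t_3^e$. Hence
$$V(g,t_1,t_2)=W.\tag{6}$$

Modulo $\mathfrak m_SB_0$ we have $g\equiv t_1^r+t_2^r+t_3^e+\delta$ with $\delta\in\mathfrak c$. The partial derivatives of $\delta$ lie in $(t_1^r,t_2^r,t_3^e)$. By Nakayama's lemma, the three elements $\partial g/\partial t_i$ generate $(t_1^{r-1},t_2^{r-1},t_3^{e-1})$ modulo $\mathfrak m_SB_0$. Their common zero set in $\operatorname{Spec}B_0$ therefore has dimension at most $\dim S=n-3$. So for every height two prime $\mathfrak q$, some $\partial g/\partial t_i$ lies outside $\mathfrak q$, and thus $g\notin\mathfrak q^{(2)}$.

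Lemma 7 now applies. The normalization $B$ of $B_0/\sqrt{gB_0}$ has dimension $N=d+2$, and its spectrum is homeomorphic to $V(g)$. We have
$$\dim(V_0\cap V(g))\le d=N-2,\qquad \dim(V_1\cap V(g))\le n-5=N-4.$$
By (5) and (6), $B$ is a model.

Steps 1–3 produce a balanced wild prime. This completes the proof of Theorem B. ∎
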